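\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[left=3.2cm,right=3.2cm,top=4cm,bottom=4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\vin}{v_{\mathrm{in}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of the Kolmogorov $4/5$ law]
{A short proof of the Kolmogorov $4/5$ law for the forced 3D Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
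We give a short proof of the $L^p$-in-time Kolmogorov $4/5$ and $4/3$ laws of
Hofmanov\'a, Pappalettera, Zhu and Zhu. By the divergence theorem on a ball, each of
the two third order structure functions of a divergence-free field is an exact multiple
of the energy flux through an explicit scalar filter. Both laws then follow by testing
the equation with the filtered velocity. The argument does not use the energy inequality,
comes with an error bound, and also yields the known bounds on the exponent of the third
order absolute structure function.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Kolmogorov's $4/5$ law \cite{Kol41} (see \cite{Fr95} for background) expresses the third
moment of the longitudinal velocity increments of a turbulent flow in terms of the energy
it dissipates. We study this law, as the viscosity $\nu$ tends to zero, for the system
\begin{equation}\label{eq:NS}
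\partial_t v_\nu+v_\nu\cdot\nabla v_\nu+\nabla p_\nu=\nu\Delta v_\nu+f_\nu,
\qquad \dv v_\nu=0,\qquad v_\nu(0)=\vin
\end{equation}
on $[0,1]\times\T^3$, with a divergence-free datum $\vin\in L^2$ independent of $\nu$.
The energy lost up to time $t$ is
\begin{equation}\label{eq:eps}
\eps_\nu(t):=\frac12\|\vin\|_{L^2}^2-\frac12\|v_\nu(t)\|_{L^2}^2
+\int_0^t\la f_\nu,v_\nu\ra\dif r .
\end{equation}
The constructions in \cite{BDL23,BCCDLS} show that $\eps_\nu(1)$ need not vanish in the limit.

For a periodic vector field $u$, let $\delta_hu(x):=u(x+h)-u(x)$, and for $\ell>0$ let
\begin{align*}
S_\|[u](\ell)&:=\frac1{4\pi}\int_{\T^3}\int_{\Sph^2}
(\delta_{\ell n}u\cdot n)^3\dif S(n)\dif x,\\
S_0[u](\ell)&:=\frac1{4\pi}\int_{\T^3}\int_{\Sph^2}
|\delta_{\ell n}u|^2\,\delta_{\ell n}u\cdot n\dif S(n)\dif x .
\end{align*}
Throughout, $\bullet$ stands for either $\|$ or $0$, and
\[
S^\nu_\bullet(t,\ell):=S_\bullet[v_\nu(t)](\ell),\qquad c_\|:=\frac45,\qquad c_0:=\frac43 .
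\]
The $4/5$ and $4/3$ laws predict that
$\int_0^tS^\nu_\bullet(r,\ell)\dif r\approx-c_\bullet\,\eps_\nu(t)\,\ell$ when $\ell$ lies
between a dissipation scale $\ell_D$ and an integral scale $\ell_I$.

Rigorous versions were obtained by Nie and Tanveer \cite{NT99} for strong solutions, by
Duchon and Robert \cite{DR00} and Eyink \cite{Ey03} locally for weak Euler solutions, and
in \cite{BCZPSW19,Du23} for stationary solutions with random forcing. Drivas
\cite[Theorem~4.3]{Dr26} treats a finite range of scales for smooth solutions.
For Leray--Hopf solutions of \eqref{eq:NS}, Hofmanov\'a, Pappalettera, Zhu and Zhu
\cite{HPZZ} proved both laws in $L^p$ with respect to time. They turn the tensorial
K\'arm\'an--Howarth--Monin relation into two differential equations in $\ell$. The first
gives the $4/3$ law, which enters the second as a source term. Novack \cite{No23} gave
another proof and was the first to reach the dissipation scale stated below. He passes
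through local energy balances for tensor-valued kernels, with two regularization
parameters and auxiliary potentials for the pressure. His method also gives local laws,
which we do not address.

Our proof rests on an identity that does not involve the equation. Every divergence-free
$u\in H^1$ satisfies
\begin{equation}\label{eq:key}
\frac{S_\bullet[u](\ell)}{\ell}=c_\bullet\,\la u\otimes u,\nabla A_\bullet u\ra ,
\end{equation}
where $A_\bullet$ averages over the ball of radius $\ell$. The weight is constant for $A_0$
and parabolic for $A_\|$. The bracket in \eqref{eq:key} is exactly the nonlinear term that
appears when \eqref{eq:NS} is tested with the divergence-free field $A_\bullet v_\nu$.
Hence one computation proves both laws, with no tensor-valued kernel, no pressure and no
differential equation in $\ell$.

Testing with a filtered velocity goes back to \cite{CET94,DR00}. For $\bullet=0$,
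\eqref{eq:key} is the space integral of the Duchon--Robert flux for the indicator kernel,
which is used in \cite{No23}. For $\bullet=\|$, it is a deterministic, physical-space form
of the classical formula for the third order structure function of an \emph{isotropic}
random field in terms of its transfer spectrum, see \cite[Appendix~B]{BCSR12} and
\cite[Appendix~A]{MYLB14}. The kernel in that formula is a multiple of the Fourier transform
of our parabolic weight. What we contribute is a direct derivation of \eqref{eq:key} for an
arbitrary divergence-free field, and the resulting proof of the theorem below.

Our hypothesis is that of \cite{HPZZ}, without the energy inequality.

\smallskip
\noindent(\textbf H) The fields $v_\nu$, $\nu\in(0,1)$, are weak solutions of \eqref{eq:NS}
in the sense of Definition~\ref{def:sol}, and for some $\sigma>0$, $\alpha\in(0,1)$ and $q\in[1,2]$,
\[
M:=\sup_{\nu\in(0,1)}\Big(\|v_\nu\|_{L^\infty(0,1;L^2)}+\|v_\nu\|_{L^q(0,1;H^\alpha)}
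+\|f_\nu\|_{L^{1+\sigma}(0,1;L^2)}\Big)<\infty .
\]

\begin{theorem}[{\cite[Theorem~1.1]{HPZZ}}]\label{th:main}
Assume {\em(\textbf H)}, and let $\ell_D=\nu^K$ with any $0<K<\frac1{2-\alpha q}$. Then for
every $p\in[1,\infty)$ and $\bullet\in\{\|,0\}$,
\begin{equation}\label{eq:main}
\lim_{\ell_I\to0}\limsup_{\nu\to0}\sup_{\ell\in[\ell_D,\ell_I]}
\left\|\int_0^\cdot\frac{S_\bullet^\nu(r,\ell)}{\ell}\dif r+c_\bullet\,\eps_\nu(\cdot)
\right\|_{L^p(0,1)}=0 .
\end{equation}
Under the energy equality, $\eps_\nu(t)=\nu\int_0^t\|\nabla v_\nu\|_{L^2}^2\dif r$.
\end{theorem}

\begin{remark}
(i) The proof gives the error bound \eqref{eq:rate}. It needs only $\vin\in L^2$.
The proof in \cite{HPZZ} takes $\vin\in H^\beta$ with $\beta>0$, and \cite{No23} already
observed that this is unnecessary.

(ii) The version for random times, \cite[Theorem~1.3]{HPZZ}, follows as in that paper.
If $\mathfrak t$ has density $\psi\in L^{1+\kappa}(0,1)$ with $\kappa>0$, then H\"older's
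inequality gives
$\mathbf E|F(\mathfrak t)|^p\le\|\psi\|_{L^{1+\kappa}}\|F\|^p_{L^{p(1+1/\kappa)}}$.
Apply this to the function $F$ inside the norm in \eqref{eq:main}.
\end{remark}

One of the inequalities in \eqref{eq:main} holds at every fixed time. This gives
information on the absolute structure function
\[
S_3^\nu(t,\ell):=\frac1{4\pi}\int_{\T^3}\int_{\Sph^2}|\delta_{\ell n}v_\nu(t)|^3\dif S(n)\dif x .
\]
With $z_\nu(\ell):=\log\big(\int_0^1S_3^\nu(r,\ell)\dif r\big)/\log\ell$ for $\ell<1$, its exponents are
\[
\zeta_3:=\liminf_{\ell_I\to0}\inf_{\nu\in(0,1)}\inf_{\ell\in[\ell_D,\ell_I]}z_\nu(\ell),
\qquad
\bar\zeta_3:=\limsup_{\ell_I\to0}\liminf_{\nu\to0}\sup_{\ell\in[\ell_D,\ell_I]}z_\nu(\ell).
\]

\begin{theorem}\label{th:exp}
In the setting of Theorem~\ref{th:main}, suppose that $\limsup_{\nu\to0}\eps_\nu(1)>0$ and
that $(v_\nu)$ is bounded in $L^3(0,1;C^\gamma)$ for some $\gamma\in(0,1)$. Then
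$3\gamma\le\zeta_3\le\bar\zeta_3\le1$.
\end{theorem}

For each $\gamma<1/3$, \cite[Theorem~A]{BCCDLS} provides solutions satisfying these
assumptions, with $q=2$ and any $\alpha<\gamma$. For these solutions, Theorem~\ref{th:exp} is
\cite[Theorem~1.4]{HPZZ}.

\section{The $4/5$ and $4/3$ laws}\label{s:2}

We take $\T^3=\R^3/2\pi\Z^3$; another period only affects the implicit constants.
The $L^2$ product is $\la\cdot,\cdot\ra$, and $\hat u_k$ are the coefficients of $u$ in the
orthonormal basis $e_k=(2\pi)^{-3/2}e^{ik\cdot x}$, $k\in\Z^3$. The symbol $\lesssim$ hides
an absolute constant.

\begin{definition}\label{def:sol}
Let $f\in L^1(0,1;L^2)$. A weak solution of \eqref{eq:NS} with force $f$ is a divergence-free
field $v\in C_w([0,1];L^2)\cap L^2(0,1;H^1)$ such that
\[
\la v(t),\psi\ra=\la\vin,\psi\ra+\int_0^t\Big(\la v\otimes v,\nabla\psi\ra
+\nu\la v,\Delta\psi\ra+\la f,\psi\ra\Big)\dif r
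\]
for all $t\in[0,1]$ and all smooth divergence-free $\psi$.
\end{definition}

Leray--Hopf solutions belong to this class. On the unit ball $B\subset\R^3$, consider the
probability densities
\[
\rho_0(h):=\frac3{4\pi},\qquad \rho_\|(h):=\frac{15}{8\pi}(1-|h|^2).
\]
For a fixed $\ell>0$, the filters in \eqref{eq:key} are
\[
A_\bullet u(x):=\int_B\rho_\bullet(h)\,u(x+\ell h)\dif h .
\]

\begin{proposition}\label{prop:key}
Identity \eqref{eq:key} holds for all $\ell>0$ and all divergence-free $u\in H^1(\T^3;\R^3)$.
\end{proposition}

\begin{proof}
Both sides are continuous on $H^1\subset L^4$, so we may take $u$ smooth. Put $a=u(x)$ and
$b=u(x+\ell n)$. The integrand of $S_\bullet$ equals $G_\bullet(a,b,n)+G_\bullet(b,a,-n)$, where
\[
G_\|=3(a\cdot n)^2(b\cdot n)-(a\cdot n)^3,\qquad
G_0=|a|^2(b\cdot n)+2(a\cdot b)(a\cdot n)-|a|^2(a\cdot n).
\]
The two summands have the same integral, by the measure-preserving substitution
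$(x,n)\mapsto(x+\ell n,-n)$. The last term of each $G_\bullet$ is odd in $n$ and integrates
to zero. Therefore
\begin{equation}\label{eq:flux}
S_\bullet[u](\ell)=\frac1{2\pi}\int_{\T^3}\int_{\Sph^2}X_\bullet(n)\cdot n\dif S(n)\dif x ,
\end{equation}
where, for fixed $x$ and with $b=u(x+\ell h)$ now defined for all $h\in\overline B$,
\[
X_\|(h):=3(a\cdot h)^2\,b+3(1-|h|^2)(a\cdot b)\,a,\qquad X_0(h):=|a|^2\,b+2(a\cdot b)\,a .
\]
The second term of $X_\|$ vanishes on $\Sph^2$. We added it because its divergence contains
$-6(a\cdot h)(a\cdot b)$, which cancels the divergence of the first term. Indeed,
$\dv_hb=0$, so with $g:=a\cdot\nabla_h(a\cdot b)=\ell\,(a\otimes a):\nabla u(x+\ell h)$ we get
\[
\dv_hX_\|=3(1-|h|^2)\,g=2\pi\cdot\tfrac45\,\rho_\|\,g,\qquad
\dv_hX_0=2g=2\pi\cdot\tfrac43\,\rho_0\,g .
\]
The divergence theorem on $B$ turns \eqref{eq:flux} into
$c_\bullet\int_{\T^3}\int_B\rho_\bullet\,g\dif h\dif x
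=c_\bullet\,\ell\,\la u\otimes u,\nabla A_\bullet u\ra$.
\end{proof}

From now on the two cases are identical, and we drop the index from $A_\bullet$.
Since $\rho_\bullet$ is radial, $Ae_k=m(\ell|k|)e_k$ with
\[
m(s)=\int_{-1}^1\mu(y)\cos(sy)\dif y ,
\]
where $\mu$ is the marginal of $\rho_\bullet$, namely $\frac34(1-y^2)$ for $\bullet=0$ and
$\frac{15}{16}(1-y^2)^2$ for $\bullet=\|$. As $\mu$ is a probability density, $|m|\le1$ and
$1-m(s)\le s^2/2$. As $\mu(\pm1)=0$, two integrations by parts give $s^2|m(s)|\lesssim1$. Thus
\begin{equation}\label{eq:m}
0\le1-m(s)\lesssim\min(1,s^2),\qquad s^2|m(s)|\lesssim\min(1,s^2).
\end{equation}

\begin{proposition}\label{prop:bal}
Let $v=v_\nu$ be a weak solution with force $f=f_\nu$, and set
\[
R(t):=\frac1{c_\bullet}\int_0^t\frac{S^\nu_\bullet(r,\ell)}{\ell}\dif r+\eps_\nu(t).
\]
Then for all $t\in[0,1]$ and $\ell>0$,
\begin{equation}\label{eq:R}
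\begin{aligned}
R(t)={}&-\frac12\la v(t),v(t)-Av(t)\ra+\frac12\la\vin,\vin-A\vin\ra\\
&+\int_0^t\la f,v-Av\ra\dif r+\nu\int_0^t\la\nabla v,\nabla Av\ra\dif r .
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Testing with $Av$ gives
\begin{equation}\label{eq:test}
\frac12\la v,Av\ra\Big|_0^t=\int_0^t\Big(\la v\otimes v,\nabla Av\ra
-\nu\la\nabla v,\nabla Av\ra+\la f,Av\ra\Big)\dif r .
\end{equation}
To justify this, take $\psi=\xi e_k$ with $\xi\cdot k=0$ in Definition~\ref{def:sol}.
Since $\hat v_k\cdot k=0$, we find that $\hat v_k$ is absolutely continuous in time and
\[
\frac12\frac{\mathrm d}{\mathrm dt}|\hat v_k|^2
=\operatorname{Re}\Big[\Big(\hat f_k-i\,\widehat{(v\otimes v)}_k\,k\Big)\cdot\overline{\hat v_k}\Big]
-\nu|k|^2|\hat v_k|^2 .
\]
Multiply by $m(\ell|k|)$, integrate over $[0,t]$ and sum over $k$. By \eqref{eq:m},
$|k|\,|m(\ell|k|)|\lesssim\ell^{-1}$. Hence the sum of the absolute values of the terms on
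the right is bounded by a multiple of
\[
\big(\|f\|_{L^2}+\ell^{-1}\|v\|_{L^4}^2\big)\|v\|_{L^2}+\nu\|\nabla v\|_{L^2}^2\in L^1(0,1),
\]
and the theorems of Fubini and Parseval give \eqref{eq:test}.

By Proposition~\ref{prop:key}, the first term under the integral in \eqref{eq:test} equals
$S^\nu_\bullet(r,\ell)/(c_\bullet\ell)$ for almost every $r$. Solving for its integral and
adding \eqref{eq:eps} gives \eqref{eq:R}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Every term in \eqref{eq:R} is controlled by
\[
\omega_\ell(u):=\Big(\sum_{k\in\Z^3}\min(1,\ell^2|k|^2)\,|\hat u_k|^2\Big)^{1/2}.
\]
Indeed, \eqref{eq:m} and Parseval's identity give
\begin{equation}\label{eq:three}
0\le\la u,u-Au\ra\lesssim\omega_\ell(u)^2,\quad
\|u-Au\|_{L^2}\lesssim\omega_\ell(u),\quad
|\la\nabla u,\nabla Au\ra|\lesssim\ell^{-2}\omega_\ell(u)^2 .
\end{equation}
Moreover, $\omega_\ell(u)\le\|u\|_{L^2}$ and $\omega_\ell(u)\le\ell^\alpha\|u\|_{H^\alpha}$.
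So for every $s\ge q$, hypothesis (\textbf H) gives
\begin{equation}\label{eq:om}
\int_0^1\omega_\ell(v_\nu)^s\dif t
\le M^{s-q}\,\ell^{\alpha q}\int_0^1\|v_\nu\|_{H^\alpha}^q\dif t\le M^s\ell^{\alpha q}.
\end{equation}

We may assume $\sigma\le1$. Apply \eqref{eq:three} to \eqref{eq:R}. For the force term use
H\"older's inequality and \eqref{eq:om} with $s=1+1/\sigma$, and for the viscous term use
\eqref{eq:om} with $s=2$. Uniformly in $t\in[0,1]$, the last three terms of \eqref{eq:R} are
then bounded in absolute value by a multiple of
\[
E_\nu(\ell):=\omega_\ell(\vin)^2+M^2\ell^{\alpha q\sigma/(1+\sigma)}+M^2\nu\,\ell^{\alpha q-2}.
\]
For the first term of \eqref{eq:R}, use \eqref{eq:om} with $s=2p$. Altogether,
\begin{equation}\label{eq:rate}
\|R\|_{L^p(0,1)}\lesssim M^2\ell^{\alpha q/p}+E_\nu(\ell).
\end{equation}

The first two terms of $E_\nu(\ell)$ are independent of $\nu$ and tend to zero as $\ell\to0$,
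the first by dominated convergence. For $\ell\ge\nu^K$, the third is at most
$M^2\nu^{1-K(2-\alpha q)}$, which tends to zero with $\nu$. Hence
\begin{equation}\label{eq:E}
\lim_{\ell_I\to0}\limsup_{\nu\to0}\sup_{\ell\in[\ell_D,\ell_I]}E_\nu(\ell)=0 ,
\end{equation}
and \eqref{eq:main} follows from \eqref{eq:rate}. The last assertion of the theorem is the
energy equality itself, written with the notation \eqref{eq:eps}.
\end{proof}

\section{The exponent of the absolute structure function}\label{s:3}

The only term of \eqref{eq:R} that required an average in time is the first, and it is
nonpositive by \eqref{eq:three}. Dropping it, we obtain an absolute constant $C$ such that
\begin{equation}\label{eq:one}
-\int_0^t\frac{S^\nu_\bullet(r,\ell)}{\ell}\dif r\ge c_\bullet\big(\eps_\nu(t)-CE_\nu(\ell)\big)
\qquad\text{for every }t\in[0,1].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:exp}]
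Let $\eps:=\limsup_{\nu\to0}\eps_\nu(1)$, which is finite by (\textbf H), and choose
$\nu_j\to0$ with $\eps_{\nu_j}(1)\to\eps$. We have $S_3^\nu\ge-S_\|^\nu$. By \eqref{eq:one}
and \eqref{eq:E}, for each sufficiently small $\ell_I$ and all large $j$,
\[
\int_0^1S_3^{\nu_j}(r,\ell)\dif r\ge\frac\eps2\,\ell\qquad\text{for all }\ell\in[\nu_j^K,\ell_I].
\]
On this range $z_{\nu_j}(\ell)\le1+|\log(\eps/2)|/|\log\ell_I|$, and so $\bar\zeta_3\le1$.

The bound in $L^3(0,1;C^\gamma)$ gives $\int_0^1S_3^\nu(r,\ell)\dif r\le C'\ell^{3\gamma}$
with $C'$ independent of $\nu$ and $\ell$. Thus
$z_\nu(\ell)\ge3\gamma-|\log C'|/|\log\ell_I|$ for $\ell\le\ell_I<1$, and so
$\zeta_3\ge3\gamma$. The inequality $\zeta_3\le\bar\zeta_3$ holds by definition.
\end{proof}

\begin{thebibliography}{BCZPSW19}

\bibitem[BCZPSW19]{BCZPSW19}
J.~Bedrossian, M.~Coti Zelati, S.~Punshon-Smith, F.~Weber,
\emph{A sufficient condition for the Kolmogorov 4/5 law for stationary martingale solutions
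to the 3D Navier--Stokes equations}, Comm. Math. Phys. 367 (2019), 1045--1075.

\bibitem[BCSR12]{BCSR12}
W.~J.~T. Bos, L.~Chevillard, J.~F. Scott, R.~Rubinstein,
\emph{Reynolds number effect on the velocity increment skewness in isotropic turbulence},
Phys. Fluids 24 (2012), 015108; arXiv:1101.4726.

\bibitem[BCCDLS22]{BCCDLS}
E.~Bru\`e, M.~Colombo, G.~Crippa, C.~De Lellis, M.~Sorella,
\emph{Onsager critical solutions of the forced Navier--Stokes equations}, arXiv:2212.08413.

\bibitem[BDL23]{BDL23}
E.~Bru\`e, C.~De Lellis,
\emph{Anomalous dissipation for the forced 3D Navier--Stokes equations},
Comm. Math. Phys. 400 (2023), 1507--1533.

\bibitem[CET94]{CET94}
P.~Constantin, W.~E, E.~S. Titi,
\emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation},
Comm. Math. Phys. 165 (1994), 207--209.

\bibitem[Dr26]{Dr26}
T.~D. Drivas, \emph{Mathematical theorems on turbulence}, arXiv:2601.09619.

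\bibitem[DR00]{DR00}
J.~Duchon, R.~Robert,
\emph{Inertial energy dissipation for weak solutions of incompressible Euler and
Navier--Stokes equations}, Nonlinearity 13 (2000), 249--255.

\bibitem[Du23]{Du23}
E.~Dudley,
\emph{Necessary and sufficient conditions for Kolmogorov's flux laws on $\T^2$ and $\T^3$},
arXiv:2305.05717.

\bibitem[Ey03]{Ey03}
G.~L. Eyink, \emph{Local 4/5-law and energy dissipation anomaly in turbulence},
Nonlinearity 16 (2003), 137--145.

\bibitem[Fr95]{Fr95}
U.~Frisch, \emph{Turbulence: The Legacy of A.~N. Kolmogorov}, Cambridge University Press, 1995.

\bibitem[HPZZ23]{HPZZ}
M.~Hofmanov\'a, U.~Pappalettera, R.~Zhu, X.~Zhu,
\emph{Kolmogorov $4/5$ law for the forced 3D Navier--Stokes equations}, arXiv:2304.14470.
Theorem numbers refer to the arXiv version.

\bibitem[Kol41]{Kol41}
A.~N. Kolmogorov, \emph{Dissipation of energy in locally isotropic turbulence},
Dokl. Akad. Nauk SSSR 32 (1941), 16--18.

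\bibitem[MYLB14]{MYLB14}
W.~D. McComb, S.~R. Yoffe, M.~F. Linkmann, A.~Berera,
\emph{Spectral analysis of structure functions and their scaling exponents in forced
isotropic turbulence}, Phys. Rev. E 90 (2014), 053010; arXiv:1408.0539.

\bibitem[NT99]{NT99}
Q.~Nie, S.~Tanveer, \emph{A note on third-order structure functions in turbulence},
Proc. R. Soc. Lond. A 455 (1999), 1615--1635.

\bibitem[No23]{No23}
M.~Novack, \emph{Scaling laws and exact results in turbulence}, arXiv:2310.01375.

\end{thebibliography}

\end{document}
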